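\documentclass[prd,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath,bm}
\usepackage{hyperref}

\newcommand{\para}[1]{\par\vspace{2mm}\noindent{\bf {#1}} --- }
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Ghost-free theories with irreducible higher-order time derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge3$ we construct ghost-free theories with $N$-th order time derivatives whose order cannot be lowered by any invertible local transformation. The transformation may contain arbitrarily many derivatives and may change the coordinates. In mechanics with two variables we solve the degeneracy conditions at all orders and prove that the generic solution is irreducible, the obstruction being a Schwarzian derivative. We also give Lorentz-invariant two-scalar models that are irreducible in every spacetime dimension $d\ge2$. For $d\ge3$ their field equations are not locally equivalent to any nondegenerate second-order system, even with auxiliary fields.
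\end{abstract}

\maketitle

\para{Introduction}
Degeneracy allows a Lagrangian to contain higher derivatives without propagating Ostrogradsky ghosts. The conditions for second-order Lagrangians were established in Refs.~\cite{LN,MNSYL,KR}. Motohashi, Suyama and Yamaguchi went past second order with a quadratic third-order model~\cite{MSY1}, and then gave ghost-free conditions for nonlinear Lagrangians of any order~\cite{MSY2}. Their quadratic model, however, becomes an ordinary one after a shift of variables. Likewise, theories generated by higher-derivative disformal transformations~\cite{TMM,T} are equivalent by construction to their lower-order seeds. Some theories are known to lie out of reach of prescribed families of transformations, such as extended contact transformations~\cite{CKR} or, at third order, generalized disformal transformations~\cite{MK}. As pointed out in Ref.~\cite{dRM}, results of this type leave open a reduction by a more general transformation. To our knowledge, no ghost-free theory of third or higher order has been shown to resist all of them.

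In this paper we show that each order $N\ge3$ contains such theories. We first treat the coupled mechanical systems of Ref.~\cite{MSY2} with two variables, where irreducibility turns out to be generic. We then construct Lorentz-invariant field theories with the same property. For these we prove more: the reduction to a nondegenerate first-order Lagrangian, which Ref.~\cite{MSY1} established in mechanics, has no local counterpart even on shell. All functions below are smooth, and statements about equivalence are local.

\para{Degenerate Model}
Write $\psi_r=d^r\psi/dt^r$ and $Q=\psi_{N-1}$, and consider
\be\label{L}
L=L(q,\dot q;\psi_0,\dots,\psi_N),\qquad L_{\dot q\dot q}\neq0 .
\ee
With $p=L_{\dot q}$ we have $L=p\dot q-h_N(q,p,\psi_0,\dots,\psi_N)$. The degeneracy conditions can be solved one order at a time. (For $N=2$ an implicit solution was given in Ref.~\cite{GN}.)

Suppose that $p\dot q-h_N$ has been brought to the form $v\dot u-h_j(u,v,\psi_0,\dots,\psi_j)$ with $j\ge2$. If $\partial^2h_j/\partial\psi_j^2\ne0$, Ostrogradsky's construction gives $1+j$ degrees of freedom (DOFs) and an unbounded Hamiltonian. We therefore require, identically,
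\be\label{DC}
\partial^2h_j/\partial\psi_j^2=0 ,
\ee
so that $h_j=A+\psi_jB$ with $A,B$ independent of $\psi_j$. Regard $\psi_{j-1}$ as a time and $\psi_0,\dots,\psi_{j-2}$ as parameters, and let $(\bar u,\bar v)$ be the initial values for the Hamiltonian flow of $B$. Then
\[
v\,du-B\,d\psi_{j-1}=\bar v\,d\bar u+d\Gamma+\sum_{r\le j-2}C_r\,d\psi_r
\]
for some functions $\Gamma,C_r$. Up to a total derivative we obtain $\bar v\dot{\bar u}-h_{j-1}$, where $h_{j-1}=A-\sum_rC_r\psi_{r+1}$. We call $L$ fully degenerate if \eqref{DC} holds for $j=N,\dots,2$. For $N=3$ these are the conditions DC1 and DC3 of Refs.~\cite{MSY1,MSY2}; the other two are automatic for a single $\psi$.

The iteration ends with
\be\label{NF}
p\dot q-h_N=v\dot u-H(u,v,\psi_0,\psi_1)+\text{total derivative}.
\ee
Here $(u,v)\mapsto(q,p)$ is a canonical transformation depending on $\psi_0,\dots,Q$, and we may arrange $q_u\ne0$. Vary $p$ in \eqref{NF} and use $v_p=q_u$, $u_p=-q_v$. The relation $p=L_{\dot q}$ becomes
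\be\label{con}
\dot u-H_v=S\,e,\qquad e\equiv\dot v+H_u ,
\ee
where
\be
S(u,v,\psi_0,\dots,Q)\equiv-q_v/q_u .
\ee
Equation \eqref{con} is an identity, valid off shell. Varying $q$ shows that its Euler-Lagrange (EL) expression is $-e/q_u$. This contains $\ddot q$, so $e\ne0$ on a dense set.

Conversely, choose any $H$ and $S$, solve $q_v+Sq_u=0$, and complete $q$ to a canonical pair. Then \eqref{NF} defines $h\equiv h_N$, with
\[
h_p=q_uH_v-q_vH_u+\sum_{r\le N-1}q_{\psi_r}\psi_{r+1}.
\]
Since $\partial_p=q_u(\partial_v+S\partial_u)$, we find $\partial h_{pp}/\partial\psi_N=-q_u^2S_Q$. Eliminating $p$ where $h_{pp}\neq0$ gives a fully degenerate $L$. Thus the general solution is described by two free functions, $H$ and $S$.

The equations of motion are
\be\label{eom}
\dot u=H_v,\quad \dot v=-H_u,\quad
\mathcal E\equiv\frac{d}{dt}H_{\psi_1}-H_{\psi_0}=0 .
\ee
For $H_{\psi_1\psi_1}\ne0$ they describe two DOFs with energy $H-\psi_1H_{\psi_1}$. All the higher derivatives thus reside in $S$.

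If $S_Q\equiv0$, we can choose a solution $\bar q$ of $\bar q_v+S\bar q_u=0$ that is independent of $Q$. It is a function of $q,\psi_0,\dots,Q$, and using it in place of $q$ lowers the order. This is what happens for quadratic Lagrangians. We shall prove that generically no reduction exists.

\smallskip\noindent
{\bf Theorem 1.} {\it Let \eqref{L} be fully degenerate, with $N\ge3$ and
\be\label{Sch}
2S_QS_{QQQ}-3S_{QQ}^2\neq0 .
\ee
No invertible local transformation, on any open set, turns $L$ into a Lagrangian of order less than $N$.}
\smallskip

The left side of \eqref{Sch} is $2S_Q^2$ times the Schwarzian derivative of $S$ with respect to $Q$. It vanishes identically only if $S$ is fractional linear in $Q$.

\para{Positive-Energy Example}
Let $\Omega^2=1+\lambda\psi^2$ with $\lambda\geq0$, and $\gamma=\frac{\epsilon}{2}Q^2$ with $\epsilon\ne0$. The choices $q=u+\gamma v$, $p=v$ and $H=\frac12(v^2+\Omega^2u^2+\psi^2-\dot\psi^2)$ give
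\be\label{ex}
L=\frac{(\dot q+\Omega^2\gamma q)^2}{2(1+\dot\gamma+\Omega^2\gamma^2)}
-\frac{\Omega^2q^2}{2}+\frac{\dot\psi^2-\psi^2}{2}.
\ee
The energy is $\frac12(v^2+\Omega^2u^2+\dot\psi^2+\psi^2)$, so every solution of \eqref{eom} is bounded for all time. Below any prescribed energy, the denominator in \eqref{ex} stays positive if $|\epsilon|$ is small enough. Since $S=-\gamma$, the left side of \eqref{Sch} equals $-3\epsilon^2$, and Theorem 1 applies.

\para{Invertible Transformations}
We now set up the tools, for any number $d$ of independent variables. An invertible local transformation introduces new independent variables $s^i$ and new dependent variables $y^A$. They are functions of the old variables and finitely many derivatives, and the inverse must be of the same kind. These are the Lie-B\"acklund isomorphisms of jet space~\cite{KV}. We impose no covariance and no bound on the number of derivatives. Lagrangians are identified up to total derivatives.

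If the functions $z^\mu$ can serve as independent variables, put
\[
\theta_z(f)=df-f_\mu\,dz^\mu ,
\]
where $f_\mu$ is the total derivative of $f$ with respect to $z^\mu$. These one-forms span the space of contact forms, which does not depend on the choice of variables. Total derivatives act on contact forms, with $\theta_z(f)_\mu=\theta_z(f_\mu)$. We write $\delta f=\theta_s(f)$ for the variation at fixed $s$, so that
\be\label{chain}
\delta f=\theta_z(f)+f_\mu\,\delta z^\mu .
\ee

Let $F_j$ be the span of the forms $\delta y^A_I$, where $y^A_I$ are the $s$-derivatives with $|I|\le j$. The \emph{order} of a contact form $\rho$ is the least $j$ such that $\rho\in F_j$, and the order of a function $f$ is that of $\delta f$. The top coefficients of $\rho$ form its symbol $\sigma(\rho)$, a vector of homogeneous polynomials of degree $j$ in a covector $k$. A total derivative multiplies the symbol by a nonzero linear form, and so raises the order by exactly one.

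To rule out a reduction on an open set, it is enough to rule it out on a smaller one. We therefore shrink the domain whenever needed, so that orders are constant and leading coefficients do not vanish.

One fact will be used repeatedly: if $\rho=\theta_z(f)$ has order $j$, then
\be\label{Cartan}
\delta z^\mu\equiv c^{\mu\nu}\rho_\nu \pmod{F_j},\qquad c^{\mu\nu}=c^{\nu\mu}.
\ee
Indeed, $d(\delta y^A_I)$ vanishes modulo the $ds^i$, so $d\rho$ vanishes modulo $F_j$ and the $ds^i$. On the other hand, $d\rho=dz^\mu\wedge\rho_\mu$. Hence $\delta z^\mu\wedge\rho_\mu\equiv0$ modulo $F_j$. The $\rho_\mu$ are independent modulo $F_j$, and Cartan's lemma gives \eqref{Cartan}.

Finally, a Lagrangian of order $j$ has EL expressions of order at most $2j$. It therefore suffices to show that the EL expressions for $y$ have order at least $2N$.

\para{Irreducibility in Mechanics}
We prove Theorem 1. Let $\theta=\theta_t$ and $D=d/dt$. A prime denotes $d/ds$, and $y_j$ denotes the $j$-th $s$-derivative of $y=(y^1,y^2)$. By \eqref{Sch} we may assume $S_Q\ne0$, and we may also assume $e\neq0$. Define $\beta=\theta(\psi)$ and
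\be\label{alpha}
\alpha=\theta(u)-S\theta(v)=du-S\,dv-(H_v+SH_u)\,dt ,
\ee
where we used \eqref{con}. Let $\B$ be the span of all $D^r\beta$. Then $\theta(q)\equiv q_u\alpha$ modulo $\B$, so the forms $D^i\alpha$ and $D^r\beta$ are a basis of contact forms. The highest $i$ occurring in the expansion of a form not in $\B$ will be called its $q$-degree. The operator $D$ raises it by one.

Put
\[
b=\ord\beta,\quad m=b+N-1,\quad c=\max(\ord u,\ord v).
\]
By \eqref{Cartan}, $\delta t\in F_b+\spn(D\beta)$. Moreover $\delta\psi_r=D^r\beta+\psi_{r+1}\delta t$. Since $N\ge3$, it follows that
\be\label{orders}
\ord Q=m,\qquad \ord(t,\psi_0,\dots,\psi_{N-2})\le m-1 .
\ee

\emph{Step 1: $c\ge m$.} We use the idea of the ruled-manifold criterion of control theory~\cite{Sluis,Rouchon}. Suppose $c\le m-1$. Vary one component $\zeta$ of $y_m$ on which $Q$ depends, keeping all other coordinates fixed. Then $t,u,v,\psi_0,\dots,\psi_{N-2}$ stay fixed, and their $s$-derivatives are affine in $\zeta$. By \eqref{con},
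\[
Q=\frac{\psi_{N-2}'}{t'},\qquad S=\frac{u'-H_vt'}{v'+H_ut'} .
\]
Both are fractional linear in $\zeta$, and $Q$ is not constant. So $S$ is fractional linear in $Q$ with its other arguments fixed, contrary to \eqref{Sch}.

\emph{Step 2: $\ord v=c$ and $\ord\alpha=c-1$.} In the identity $u'-Sv'-(H_v+SH_u)t'=0$, only $u'$ and $v'$ can contain $y_{c+1}$. Hence $\partial u/\partial y_c=S\,\partial v/\partial y_c$. This shows that $\ord v=c$ and $\alpha\in F_{c-1}$.

Let $z=(s,y_0,\dots,y_{c-1})$. The functions $v,z$ are independent, and $du-S\,dv$ is a combination of the $dz$. Therefore $u=\varphi(v,z)$ with $\varphi_v=S$. By \eqref{orders}, $t$, $\psi_0$ and $\psi_1$ are functions of $z$. For each \emph{constant} $w$ in the range of $v$, define
\begin{align*}
\alpha(w)&=d_z\varphi(w,z)-f(w,z)\,dt,\\
f&=H_v+\varphi_wH_u ,
\end{align*}
with $H$ evaluated at $(\varphi(w,z),w,\psi_0,\psi_1)$. At points where $v=w$, we have $\alpha(w)=\alpha$.

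Suppose that $\alpha\in F_{c-2}$. The forms $dy_j-y_{j+1}ds$ with $j\le c-2$, which span $F_{c-2}$, involve only $z$. Since $v$ and $z$ are independent, it follows that $\alpha(w)\in F_{c-2}$ for every $w$. In particular $\alpha(w)$ is a contact form. This means that $\alpha(w)=\theta(\varphi(w,z))$ and that the Hamilton-Jacobi equation $D\varphi(w,z)=f(w,z)$ holds identically. Applying $\theta$ to this equation gives
\[
D\alpha(w)\equiv H_u\,\partial_w\alpha(w)+(H_{uv}+\varphi_wH_{uu})\,\alpha(w)
\]
modulo $\B$. As $D$ commutes with $\partial_w$, induction shows that every $D^n\alpha(w)$ is a combination of the $\partial_w^i\alpha(w)$ modulo $\B$. Thus
\[
D^n\alpha(w)\in F_{c-2}+\B\qquad\text{for all }n .
\]
The $q$-degree is bounded on $F_{c-2}+\B$. But $\alpha(w)\notin\B$ near points where $v=w$, so the $q$-degree of $D^n\alpha(w)$ grows without bound. This contradiction proves $\ord\alpha=c-1$.

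\emph{Step 3: the EL expressions have order $2c$.} By \eqref{NF} and \eqref{con}, the variation of the action is $\int(-e\alpha+\mathcal E\beta)\,t'ds$. Expand $\alpha=\sum\alpha_{Aj}\delta y^A_j$, and similarly $\beta$. The EL expressions are
\[
E_A=\sum_j\Big(-\frac{d}{ds}\Big)^j\big(-t'e\,\alpha_{Aj}+t'\mathcal E\,\beta_{Aj}\big).
\]
The function $t'\mathcal E\beta_{Aj}$ has order at most $c+1$, and it vanishes for $j>b$. Since $b\le c-2$, these terms contribute at order at most $2c-1$. The $\alpha_{Aj}$ have order at most $c$, and $t'e=v'+H_ut'$. Hence
\[
\frac{\partial E_A}{\partial y^B_{2c}}=(-1)^c\,\alpha_{A,c-1}\,\frac{\partial v}{\partial y^B_c},
\]
which is a nonzero matrix by Step 2.

\emph{Step 4: $c\ge N$.} Otherwise Step 1 forces $b=0$ and $c=N-1$, so that $\alpha\in F_{N-2}$. Complete $\beta$ to a basis $(\rho,\beta)$ of $F_0$. The forms $D^i\rho,D^i\beta$ with $i\le N-2$ are then a basis of $F_{N-2}$. Because $\alpha$ has $q$-degree zero, its expansion in this basis contains no derivative of $\rho$. So $\alpha$ is a nonzero multiple of $\rho$ plus a combination of $\beta,\dots,D^{N-2}\beta$.

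Now consider
\[
\I=\spn(\alpha,dt,d\psi_0,\dots,d\psi_{N-2}).
\]
It contains $F_0$ and $D\beta$, hence $\delta t$, and hence $ds$ and the $dy^A$. It follows that $\I$ is spanned by the exact forms $ds$, $dy^A$, $dt$, $d\psi_0,\dots,d\psi_{N-2}$. Therefore $d\alpha\equiv0$ modulo $\I$. However, \eqref{alpha} gives
\[
d\alpha\equiv-S_Q\,dQ\wedge dv \pmod{\I}.
\]
This is nonzero, because $t,u,v,\psi_0,\dots,Q$ are independent functions.

Steps 3 and 4 prove Theorem 1.

\para{Lorentz-Invariant Model}
We turn to two scalar fields $\psi,\chi$ in $d\ge2$ dimensions. Our starting point is the field-dependent diffeomorphism of the Galileon duality~\cite{dRKT,dRT}. In that duality the displacement contains first derivatives, and the map is local. We instead take
\begin{align}
X^\mu&=x^\mu+\xi^\mu,\qquad \xi^\mu=g\,\psi\,\partial^\mu O,\notag\\
O&=\psi_{\nu_1\cdots\nu_{N-2}}\,\psi^{\nu_1\cdots\nu_{N-2}},
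\end{align}
where $g\ne0$, $N\geq3$, and indices on $\psi$ denote partial derivatives. Let $J^\mu{}_\nu=\partial_\nu X^\mu$, and let $\nabla_\mu=(J^{-1})^\nu{}_\mu\partial_\nu$ be the derivative with respect to $X^\mu$. Indices are contracted with the Minkowski metric $\eta$. The model is
\be\label{FT}
\mathcal L=-\tfrac12(\partial\psi)^2-V(\psi)
-\det J\,\big[\tfrac12(\nabla\chi)^2+W(\chi)\big].
\ee
It is Poincar\'e invariant and contains $N$-th time derivatives of $\psi$.

Set $\beta=\theta_x(\psi)$ and $\alpha=\theta_X(\chi)$. The variation of the action is
\be\label{var}
\int E_\psi\,\beta\;d^dx+\int E_\chi\,\alpha\;d^dX ,
\ee
where $E_\psi=\partial^2\psi-V'$ and $E_\chi=\nabla^2\chi-W'$. At fixed $x$, $\alpha$ is the variation of $\chi$ plus a differential operator acting on the variation of $\psi$. The EL equations are therefore equivalent to
\be\label{FE}
\partial^2\psi=V'(\psi),\qquad \nabla^2\chi=W'(\chi).
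\ee
The first is an ordinary wave equation. Once it is solved, the second is a wave equation on the known flat metric $J^T\eta J$.

Where $\partial\xi$ is small, the slices $x^0=\text{const}$ are spacelike for both metrics. The Cauchy data are then $\psi,\dot\psi,\chi,\dot\chi$, giving two DOFs. The conserved energy is the sum of the fluxes of the two canonical energy currents through the slice, which is nonnegative for $V,W\ge0$. Thus the model is ghost-free.

\para{Irreducibility of the Field Lagrangian}
Although its dynamics is simple, the model has no lower-order local description in terms of two fields.

\smallskip\noindent
{\bf Theorem 2.} {\it For $d\ge2$ and $N\ge3$, no invertible local transformation, on any open set, turns \eqref{FT} into a Lagrangian of order less than $N$.}
\smallskip

Let $k_\mu$ and $\tilde k_\mu$ be the linear forms by which $\partial_\mu$ and $\nabla_\mu$ multiply symbols. They are related by
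\be\label{kk}
k^\mu=(\eta^{\mu\nu}+\partial^\mu\xi^\nu)\,\tilde k_\nu .
\ee
By \eqref{chain},
\be\label{dX}
\delta X^\mu-J^\mu{}_\nu\,\delta x^\nu=\ell^\mu\beta ,
\ee
where $\ell^\mu$ is the linearization of $\xi^\mu$. This operator has order $N-1$ and symbol
\be\label{Pi}
g\psi\,k^\mu\,\Pi(k),\quad
\Pi=2\psi^{\nu_1\cdots\nu_{N-2}}k_{\nu_1}\cdots k_{\nu_{N-2}} .
\ee
The curl $\partial_{[\mu}\xi_{\nu]}=g\,\partial_{[\mu}\psi\,\partial_{\nu]}O$ is a nonzero polynomial in the derivatives of $\psi$. We may therefore assume that $\psi$, $\Pi$ and this curl are all nonzero.

Put $a=\ord\alpha$, $b=\ord\beta$ and $m=b+N-1\ge b+2$. By \eqref{Cartan}, $\delta x^\mu\in F_{b+1}$, so \eqref{dX} shows that $X^\mu$ has order $m$. Applying \eqref{Cartan} to $\alpha$ gives $m\le a+1$. If equality held, comparing symbols would give
\[
g\psi\,\Pi(k)\,k^\mu\,\sigma(\beta)=c^{\mu\nu}\tilde k_\nu\,\sigma(\alpha).
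\]
Then $c^{\mu\nu}\tilde k_\nu$ would be a nonzero multiple of $k^\mu$ for generic $k$. By \eqref{kk}, the symmetric matrix $c^{\mu\nu}$ would be a nonzero multiple of the invertible matrix $\eta^{\mu\nu}+\partial^\mu\xi^\nu$. The curl of $\xi$ forbids this. Hence $a\ge m$.

By \eqref{chain}, $X^\mu$ and $\chi$ now have order at most $a$. The coefficients $\alpha_A^I$ of $\alpha$ and the Jacobian $\mathcal J=\det(\partial X/\partial s)$ thus have order at most $a+1$. Also,
\[
\delta E_\chi=(\nabla^2-W'')\alpha+(\nabla_\mu E_\chi)\,\delta X^\mu
\]
has order $a+2$ and symbol $\tilde k^2\sigma(\alpha)$. The second term of \eqref{var} contributes
\[
\sum_{|I|\le a}(-\partial_s)_I\big(\mathcal J E_\chi\alpha^I_A\big)
\]
to the EL expression of $y^A$. Its symbol at order $2a+2$ is the nonzero matrix
\[
(-1)^a\mathcal J\,\tilde k^2\,\sigma_A(\alpha)\,\sigma_B(\alpha).
\]
The same count shows that the first term of \eqref{var} contributes at order at most $2b+2<2a+2$. The EL expressions therefore have order $2a+2\ge2N$, which proves Theorem 2.

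\para{Euler-Lagrange Equations}
One might still hope to simplify the theory by using its equations of motion or by adding auxiliary fields. The jets that satisfy a system and all its derivatives form its equation manifold. Two systems are \emph{equivalent on shell} if open subsets of their equation manifolds are related by an invertible local map that preserves contact forms. The numbers of fields may differ, so this includes the introduction and elimination of auxiliary fields.

We call a system of $n$ second-order equations for $n$ fields \emph{nondegenerate} if its principal symbol $P(k)$ satisfies $\det P\not\equiv0$. Examples are the EL equations of any first-order Lagrangian with invertible kinetic matrix, and multi-Galileon equations with invertible kinetic matrix.

\smallskip\noindent
{\bf Theorem 3.} {\it For $d\ge3$ and $N\ge3$, the equations \eqref{FE} are not equivalent on shell to any nondegenerate second-order system. Models with different $N$ are not equivalent on shell to each other.}
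\smallskip

As coordinates on the equation manifold of \eqref{FE} we take $x$, $\partial_I\psi$ and $\nabla_I\chi$, where $I$ contains the time index at most once. The corresponding forms $\partial_I\beta$ and $\nabla_I\alpha$ are a basis of contact forms, and
\be\label{lin}
(\partial^2-V'')\beta=0,\qquad(\nabla^2-W'')\alpha=0 .
\ee

We first check that the following hold on a dense open set: $\psi\ne0$, $k^2$ does not divide $\Pi$, and $\tilde k^2$ is not proportional to $k^2$. For a null vector $n$, we can shift the $r$-th derivatives of $\psi$ by $\varepsilon n_{\nu_1}\cdots n_{\nu_r}$ and remain on shell, readjusting only higher derivatives.
\begin{itemize}
\item For $r=N-2$ this adds $2\varepsilon(n\cdot k)^{N-2}$ to $\Pi$, which destroys divisibility by $k^2$. We can then choose $n$ with $\Pi(n)\neq0$.
\item For $r=N$ it adds a nonzero multiple of $n^\mu n_\nu$ to $J^\mu{}_\nu$. This changes $J^T\eta J$ by a nonzero matrix of rank at most two, which destroys proportionality to $\eta$ when $d\ge3$.
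\end{itemize}
We work on this dense set.

Suppose that \eqref{FE} is equivalent to a nondegenerate system for fields $y^A(s)$, and define $F_j$ on its equation manifold as before. After a linear change of $s$, the system can be solved for the second $s^0$-derivatives. At each point, symbols therefore take values in
\[
G=\bigoplus_jF_j/F_{j-1}=R^n/P^TR^n ,
\]
where $R$ is the ring of real polynomials in $k$. This module is generated by its elements of degree zero.

A polynomial $f$ annihilates the class of $w\in R^n$ exactly when $f\,(P^T)^{-1}w$ is polynomial. So the annihilator of any element of $G$ is generated by a single polynomial, namely a least common denominator.

By \eqref{lin}, $k^2\sigma(\beta)=0$ and $\tilde k^2\sigma(\alpha)=0$. Both quadratic forms are irreducible for $d\ge3$, so they generate the annihilators of $\sigma(\beta)$ and $\sigma(\alpha)$. They are also coprime, so no nonzero element of $G$ is annihilated by both. It follows that the symbols $k_I\sigma(\beta)$ and $\tilde k_I\sigma(\alpha)$ of our basis forms are linearly independent. The symbol of any contact form is then a combination of them, that is,
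\[
G=R\,\sigma(\alpha)\oplus R\,\sigma(\beta).
\]
Since $G$ is generated in degree zero, we conclude that
\be\label{zero}
\ord\alpha=\ord\beta=0 .
\ee

No nonzero linear form annihilates $\sigma(\alpha)$ or $\sigma(\beta)$, so the proof of \eqref{Cartan} still applies. It gives $\delta x^\mu,\delta X^\mu\in F_1$, and hence $\ell^\mu\beta\in F_1$ by \eqref{dX}. But $k^2$ does not divide the symbol \eqref{Pi}, so $\ell^\mu\beta$ has order $N-1\ge2$. This contradiction proves the first claim.

For the second claim, suppose that a model with $\hat N$ is equivalent to \eqref{FE}. Define $F_j$ as the span of the derivatives of order at most $j$ of its forms $\hat\alpha,\hat\beta$. Then $G$ has the form above with $P$ diagonal, and the derivation of \eqref{zero} is unchanged. A combination of $\sigma(\hat\alpha)$ and $\sigma(\hat\beta)$ with both coefficients nonzero is annihilated by no nonzero quadratic form. Hence $\alpha,\beta$ are multiples of $\hat\alpha,\hat\beta$ in some order, and both models define the same $F_j$.

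The span of $\alpha$ and of the contractions of $d\alpha$ with vectors in $\ker\alpha$ is unchanged when $\alpha$ is rescaled. It equals $\spn(\alpha,\nabla_\mu\alpha,dX^\mu)$, and likewise $\beta$ determines $\spn(\beta,\partial_\mu\beta,dx^\mu)$. The sum of these two spaces is therefore common to both models. The contact forms in the sum are spanned by $F_1$ and the $\ell^\mu\beta$, so their highest order is $N-1$. The same calculation in the other model gives $\hat N-1$. Thus $N=\hat N$.

\para{Conclusion and Discussion}
References~\cite{MSY1,MSY2} showed that ghost-free Lagrangians exist at every derivative order. We have shown that the hierarchy does not collapse under changes of variables: each order $N\ge3$ contains theories that are not equivalent to any theory of lower order. In mechanics with two variables, this is the generic behavior of fully degenerate Lagrangians. In field theory it is compatible with Lorentz invariance and positive energy, and for $d\ge3$ the integer $N$ is an invariant of the field equations of our models.

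Theorem 1 is consistent with the reduction to first order in Ref.~\cite{MSY1}, which takes place on the reduced phase space. If $p$ is admitted as an independent auxiliary variable, \eqref{NF} is itself of first order, in the manner of Faddeev and Jackiw~\cite{FJ}. Theorem 3 shows that auxiliary fields cannot produce a nondegenerate second-order system in field theory. The model \eqref{FT} does decouple if $\chi$ is regarded as a function of $X$, but this evaluates the two fields at different points and is not a local transformation.

Some cases remain undecided. Theorem 1 does not cover a function $S$ that is fractional linear and nonconstant in $Q$. This class includes the example $\dot q^2/[2(1+\psi_N)]+\dot\psi^2/2$ of Ref.~\cite{MSY2}, for which $S=-Q$. We have also not treated mechanical systems with more than two variables, or theories with gauge symmetry. The latter extension would be needed to decide whether the third-order scalar-tensor theories of Ref.~\cite{MK} are irreducible.

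\end{document}
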